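\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}[1]{\overline{\mathbb{D}}_{#1}}
\newcommand{\TT}{\mathbb{T}_0}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fol}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}

\title[Hyperbolic entropy of suspensions]{A short proof of the comparison theorem for the hyperbolic entropy of suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bacher proved that the hyperbolic entropy of a suspension over a compact Riemann surface, minus~$2$, is comparable to a weighted Ghys--Langevin--Walczak entropy of its holonomy. We give a short, self-contained proof. The maximum principle for a quadratic polynomial and a compactness argument show that a Bowen ball of the suspension is essentially the product of a disk of radius~$e^{-R}$ and a Bowen ball of the holonomy. The theorem follows by counting.
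\end{abstract}

\maketitle

\section{Introduction}

Dinh, Nguy\^en and Sibony~\cite{DNSI,DNSII} attached an entropy to laminations by hyperbolic Riemann surfaces, in which time is measured by the Poincar\'e distance along the leaves. They showed that it is finite and at least~$2$ for compact, transversally smooth laminations. The older entropy of Ghys, Langevin and Walczak~\cite{GLW} uses the length of words in the holonomy instead. Bacher~\cite{Bac} compared the two notions for suspensions. He deduced that the hyperbolic entropy is not a smooth invariant, and that a suspension of entropy~$2$ carries an invariant measure. The purpose of this note is to simplify the proof of his comparison.

Here is the setting; precise definitions are in Section~\ref{secdef}. Let $\Sigma=\D/\Gamma$ be a compact Riemann surface of genus at least~$2$, let $T$ be a compact metric space, and let $\rho\colon\Gamma\to\Homeo(T)$ be a representation. Its suspension~$\fol$ is the horizontal lamination of $X=(\D\times T)/\Gamma$, and $\TT\subset X$ is the image of $\{0\}\times T$. We write $h(\fol)$ and $h(\TT)$ for the hyperbolic entropies of~$X$ and~$\TT$. Fix a finite symmetric generating set~$\G$ of~$\Gamma$, and give each $\alpha\in\G$ the weight $\omega(\alpha)=d_P(0,\alpha0)$. Taking the weight of words as time gives an entropy $h(\rho,\G,\omega)$ of the action on~$T$.

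\begin{thm}[Bacher~{\cite[Theorems~1.1, 4.3 and~4.10]{Bac}}]\label{main}
There is a constant $K>1$, determined by the Fuchsian group~$\Gamma$ with its generators~$\G$ and independent of~$T$ and~$\rho$, such that
\[2+h(\rho,\G,\omega)\leq h(\fol)\leq2+K\,h(\rho,\G,\omega).\]
Moreover, $h(\fol)=2+h(\TT)$.
\end{thm}

The entropies are allowed to be infinite. We assume no transversal regularity, and we do not need the embedding of~$X$ in a Riemannian manifold that is assumed in~\cite{Bac}.

The main difficulty is that the Bowen distance on~$X$ involves an infimum over rotations of the disk. In~\cite{Bac}, the rotation is shown to be exponentially small and is then removed, at the price of a small fraction of the time. This uses two estimates on $\Aut(\D)$ taken from~\cite{DNSI,Bac4} and a comparison of ambient and leafwise metrics. It leads to an intermediate Bowen distance, which must then be compared with the holonomy.

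We never estimate the rotation. If two parametrized leaves stay close, so do their lifts to $\D\times T$. We read off the holonomy at the times when the first one crosses~$\TT$, and the $T$-coordinate of the second one does not depend on its parametrization. So a single statement, Proposition~\ref{box}, gives the leafwise and the transversal information together. It rests on an explicit displacement formula, and on the fact that two continuous functions with the same zeros on a compact space are small simultaneously.

Several ideas come from earlier work. The leafwise scale~$e^{-R}$, and the splitting of an entropy into~$2$ plus a transversal term, are due to Dinh, Nguy\^en and Sibony~\cite[Lemma~3.8 and Proposition~4.5]{DNSI}. Our Lemma~\ref{disp} is an explicit form of their Lemma~3.8. The distance $d_R^\Gamma$ below is Bacher's, the identity of Theorem~\ref{exact} is implicit in~\cite[Section~4]{Bac}, and a continuity argument like the one in Proposition~\ref{box} appears in~\cite[Lemma~4.7]{Bac}. Lemma~\ref{words}, which replaces the covering estimates of~\cite[Section~3.2]{Bac}, is the classical argument of \v{S}varc and Milnor~\cite{Sva,Mil}. Our contribution is the shorter route, and all of these statements are proved here in the form we use.

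Section~\ref{secdef} contains the definitions, Section~\ref{sechyp} two lemmas on the disk, and Section~\ref{seccomp} the proof of Theorem~\ref{main}.

\subsection*{Notations}
The Poincar\'e distance~$d_P$ on the unit disk~$\D$ is normalized by $d_P(0,\xi)=\log\frac{1+|\xi|}{1-|\xi|}$, and $\cD{R}=\{\xi~;~d_P(0,\xi)\leq R\}$. We measure small distances with the classical $\Aut(\D)$-invariant quantity (see~\cite[\S7.2]{Bea})
\begin{equation}\label{sigma}
\sigma(z,w)=\sinh\frac{d_P(z,w)}{2}=\frac{|z-w|}{\sqrt{(1-|z|^2)(1-|w|^2)}}.
\end{equation}
For $\gamma\in\Gamma$, we abbreviate $\rho(\gamma)(t)$ to~$\gamma t$, and we set
\[|\gamma|=d_P(0,\gamma0)=|\gamma^{-1}|,\qquad\Gamma_R=\{\gamma\in\Gamma~;~|\gamma|\leq R\}.\]
Each $\Gamma_R$ is finite. As $\Sigma$ is compact, we can fix $\delta>0$ such that every $\Gamma$-orbit meets $B=\cD{\delta}$. As its injectivity radius is positive, we can fix $r>0$ such that
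\begin{equation}\label{inj}
\sigma(z,\gamma z)>r,\qquad z\in\D,\quad\gamma\in\Gamma\setminus\{\id\}.
\end{equation}

\section{Suspensions and their entropies}\label{secdef}

Let $Y$ be a set with a family of distances indexed by $R>0$. A subset is \emph{$(R,\eps)$-separated} if its points are at mutual distance at least~$\eps$ for the distance of index~$R$. If $M(R,\eps)$ is the largest cardinality of such a subset, the \emph{entropy} of the family is
\[\sup_{\eps>0}\,\limsup_{R\to+\infty}\frac1R\log M(R,\eps).\]
Counting coverings by balls gives the same number, since the minimal number $N(R,\eps)$ of open $\eps$-balls covering~$Y$ satisfies $N(R,\eps)\leq M(R,\eps)\leq N(R,\eps/2)$.

\subsection{Hyperbolic entropy}
The group~$\Gamma$ acts on $\D\times T$ by $\gamma(z,t)=(\gamma z,\gamma t)$. Write $[z,t]$ for the class of $(z,t)$ in~$X$, and let $d_X$ be any distance inducing the quotient topology. For $x\in X$, let $\phi_x$ be a holomorphic universal covering of the leaf of~$x$ by~$\D$, with $\phi_x(0)=x$. The Bowen distance of~\cite{DNSI} is
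\[d_R(x,y)=\inf_{\theta\in\mathbb{R}}\,\max_{\xi\in\cD{R}}d_X\big(\phi_x(\xi),\phi_y(e^{i\theta}\xi)\big).\]
The entropy of $(d_R)$ is $h(\fol)$ on~$X$, and $h(\TT)$ on~$\TT$. The possible choices of $\phi_{[z,t]}$ are the maps $\xi\mapsto[u\xi,t]$, where $u\in\Aut(\D)$ and $u0=z$. Therefore
\begin{equation}\label{dR}
d_R\big([z,t],[w,s]\big)=\inf_{u0=z,\ v0=w}\ \max_{\xi\in\cD{R}}d_X\big([u\xi,t],[v\xi,s]\big),
\end{equation}
where $u$ and $v$ range over $\Aut(\D)$.

\subsection{Entropies of the holonomy}
Let $W_R\subset\Gamma$ be the set of products $\alpha_1\cdots\alpha_k$, with $k\geq0$, $\alpha_i\in\G$ and $\sum\omega(\alpha_i)\leq R$. If $d_T$ is the distance of~$T$, put
\[d_R^{\G}(t,s)=\max_{\gamma\in W_R}d_T(\gamma t,\gamma s),\qquad d_R^{\Gamma}(t,s)=\max_{\gamma\in\Gamma_R}d_T(\gamma t,\gamma s).\]
The entropy of the first family is Bacher's $h(\rho,\G,\omega)$. We call $h_\Gamma(\rho)$ the entropy of the second. The numbers $M(R,\eps)$ for $(X,d_R)$ and $(T,d_R^\Gamma)$ are written $M_X(R,\eps)$ and $M_\Gamma(R,\eps)$.

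\section{Two lemmas of hyperbolic geometry}\label{sechyp}

The first lemma is the source of the term~$2$ in Theorem~\ref{main}, and the second gives the constant~$K$.

\begin{lem}\label{disp}
Let $z,w\in\D$ and $R>0$. Consider the pairs $u,v\in\Aut(\D)$ with $u0=z$ and $v0=w$.
\begin{enumerate}[label=(\roman*)]
\item Every such pair satisfies $\max_{\xi\in\cD{R}}\sigma(u\xi,v\xi)\geq\frac14e^R\sigma(z,w)$.
\item Some such pair satisfies $\max_{\xi\in\cD{R}}\sigma(u\xi,v\xi)\leq2e^R\sigma(z,w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\tau=u^{-1}v$ as $\tau\xi=(a\xi+b)/(\bar b\xi+\bar a)$, with $|a|^2-|b|^2=1$. Since $1-|\tau\xi|^2=(1-|\xi|^2)/|\bar b\xi+\bar a|^2$, formula~\eqref{sigma} gives
\[\sigma(u\xi,v\xi)=\sigma(\xi,\tau\xi)=\frac{\big|b+(a-\bar a)\xi-\bar b\xi^2\big|}{1-|\xi|^2}.\]
In particular, $|b|=\sigma(z,w)$. On $\partial\cD{R}$, we have $(1-|\xi|^2)^{-1}=\cosh^2(R/2)$, which lies between $e^R/4$ and~$e^R$. By the maximum principle, the numerator is at least~$|b|$ somewhere on this circle, whence~(i). Precomposing~$v$ with the rotation of angle~$2\theta$ multiplies~$a$ by~$e^{i\theta}$, so we can make~$a$ real. The numerator is then at most~$2|b|$ on~$\D$, whence~(ii).
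\end{proof}

\begin{lem}\label{words}
Choose $K>1$ such that the finite set $\Gamma_{1+2\delta}$ is contained in~$W_K$. Then
\[W_R\subset\Gamma_R\subset W_{K(R+1)},\qquad R>0.\]
\end{lem}

\begin{proof}
The first inclusion is the triangle inequality. Let $\gamma\in\Gamma_R$ and $n=\lceil R\rceil$. On the geodesic from~$0$ to~$\gamma0$, take points $0=z_0,\dots,z_n=\gamma0$ with $d_P(z_{i-1},z_i)\leq1$. Choose $\gamma_i\in\Gamma$ with $d_P(z_i,\gamma_i0)\leq\delta$, $\gamma_0=\id$ and $\gamma_n=\gamma$. Then~$\gamma$ is the product of the~$n$ elements $\gamma_{i-1}^{-1}\gamma_i\in\Gamma_{1+2\delta}\subset W_K$, so $\gamma\in W_{Kn}\subset W_{K(R+1)}$.
\end{proof}

\section{Comparison of the entropies}\label{seccomp}

\subsection{Bowen balls are almost products}
We begin with what happens at a single time.

\begin{lem}\label{compact}
For every $\eps>0$, there is $\eta\in(0,r)$ with the following property. Let $z,w\in\D$, $t,s\in T$ and $\gamma\in\Gamma$ satisfy $\sigma(z,w)\leq r$ and $\gamma z\in B$. If one of the two numbers
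\[d_X\big([z,t],[w,s]\big),\qquad\max\big\{\sigma(z,w),\,d_T(\gamma t,\gamma s)\big\}\]
is less than~$\eta$, then the other is less than~$\eps$.
\end{lem}

\begin{proof}
Replacing $(z,t)$ and $(w,s)$ by their images under~$\gamma$, we may assume that $\gamma=\id$. The two numbers are then continuous functions on the compact set
\[\big\{(z,t,w,s)\in(\D\times T)^2~;~z\in B,\ \sigma(z,w)\leq r\big\}.\]
By~\eqref{inj}, both vanish exactly when $(z,t)=(w,s)$. Hence each has a positive lower bound on the compact subset where the other is at least~$\eps$.
\end{proof}

\begin{prop}\label{box}
Let $\eps\in(0,r)$, let~$\eta$ be given by Lemma~\ref{compact}, and let $R>\delta$. Consider $x=[z,t]$ and $y=[w,s]$, with $z,w\in B$.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma(z,w)<\frac12\eta e^{-R}$ and $d^\Gamma_{R+2\delta}(t,s)<\eta$, then $d_R(x,y)<\eps$.
\item If $\sigma(z,w)\leq r$ and $d_R(x,y)<\eta$, then $\sigma(z,w)<4\eps e^{-R}$ and $d^\Gamma_{R-\delta}(t,s)<\eps$.
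\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma~\ref{disp}(ii), there are $u,v$ with $u0=z$, $v0=w$ and $\sigma(u\xi,v\xi)<\eta$ on~$\cD{R}$. Given $\xi\in\cD{R}$, choose~$\gamma$ with $\gamma u\xi\in B$. Then
\[|\gamma|\leq d_P(0,z)+d_P(z,u\xi)+d_P(u\xi,\gamma^{-1}0)\leq\delta+R+\delta,\]
so $d_T(\gamma t,\gamma s)<\eta$. Lemma~\ref{compact} gives $d_X([u\xi,t],[v\xi,s])<\eps$, and we conclude by~\eqref{dR}.

(ii) By~\eqref{dR}, there are $u,v$ with $u0=z$, $v0=w$ and $d_X([u\xi,t],[v\xi,s])<\eta$ on~$\cD{R}$. By Lemma~\ref{compact}, the continuous function $\xi\mapsto\sigma(u\xi,v\xi)$ takes no value in $[\eps,r]$ on~$\cD{R}$. It is at most~$r$ at the origin and $\cD{R}$ is connected, so it is less than~$\eps$ everywhere on~$\cD{R}$. Lemma~\ref{disp}(i) now gives $\sigma(z,w)<4\eps e^{-R}$.

Next, let $\gamma\in\Gamma_{R-\delta}$ and put $\xi=u^{-1}\gamma^{-1}0$. Then $d_P(0,\xi)=d_P(z,\gamma^{-1}0)\leq R$ and $\gamma u\xi=0\in B$. Applying Lemma~\ref{compact} to $(u\xi,t)$, $(v\xi,s)$ and~$\gamma$, we get $d_T(\gamma t,\gamma s)<\eps$.
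\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{exact}
We have $h(\fol)=2+h_\Gamma(\rho)$ and $h(\TT)=h_\Gamma(\rho)$.
\end{thm}

\begin{proof}
Take $\eps$, $\eta$ and~$R$ as in Proposition~\ref{box}. By~\eqref{sigma}, the quantities $\sigma(z,w)$ and $|z-w|$ are comparable on~$B$. Using square grids, we find $C>1$, independent of~$R$, such that:
\begin{itemize}
\item $B$ is a union of at most $Ce^{2R}$ cells, on each of which $\sigma<\frac12\eta e^{-R}$;
\item there is a set $E\subset B$ of at least $C^{-1}e^{2R}$ points, all in a fixed small disk around~$0$, with $4\eps e^{-R}\leq\sigma(z,w)\leq r$ for distinct $z,w\in E$.
\end{itemize}
Lift an $(R,\eps)$-separated subset of~$X$ to $B\times T$. By Proposition~\ref{box}(i), the lifts lying over a given cell have $(R+2\delta,\eta)$-separated second coordinates. Conversely, let $F\subset T$ be $(R-\delta,\eps)$-separated. By Proposition~\ref{box}(ii), distinct points of $E\times F$ have images in~$X$ at $d_R$-distance at least~$\eta$. Here, separation in~$T$ refers to the distances~$d^\Gamma_R$. Thus
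\[M_X(R,\eps)\leq Ce^{2R}M_\Gamma(R+2\delta,\eta),\qquad M_X(R,\eta)\geq C^{-1}e^{2R}M_\Gamma(R-\delta,\eps).\]
Apply $\limsup_{R\to+\infty}\frac1R\log$, and let~$\eps$ tend to~$0$. The first inequality gives $h(\fol)\leq2+h_\Gamma(\rho)$, and the second gives $h(\fol)\geq2+h_\Gamma(\rho)$.

For~$\TT$, use Proposition~\ref{box} with $z=w=0$. The same two inequalities then hold without the factors $C^{\pm1}e^{2R}$, so $h(\TT)=h_\Gamma(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The constant~$K$ of Lemma~\ref{words} involves only~$\Gamma$ and~$\G$. That lemma gives $d_R^{\G}\leq d_R^\Gamma\leq d^{\G}_{K(R+1)}$, and therefore
\[h(\rho,\G,\omega)\leq h_\Gamma(\rho)\leq K\,h(\rho,\G,\omega).\]
Theorem~\ref{exact} finishes the proof.
\end{proof}

\subsection{Remarks on the constant}

\begin{rem}
For suitable generators, $K$ is as close to~$1$ as we wish. Let $\ell>0$, and cut the geodesic in Lemma~\ref{words} into pieces of length at most~$\ell$. This shows that $\G=\Gamma_{\ell+2\delta}\setminus\{\id\}$ generates~$\Gamma$, and that $\Gamma_R\subset W_{(1+2\delta/\ell)(R+\ell)}$ for this~$\G$. So Theorem~\ref{main} holds with $K=1+2\delta/\ell$. Letting~$\ell$ tend to infinity, we obtain
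\[h(\fol)=2+\sup_{\G}h(\rho,\G,\omega),\]
where $\G$ ranges over the finite symmetric generating sets.
\end{rem}

\begin{rem}
The constant is written $K(\Gamma)$ in~\cite{Bac}, where the generators are fixed and enter its construction. No constant works for all generating sets at once. To see this, take standard generators $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of~$\Gamma$. As in~\cite[Section~4.4]{Bac}, let~$\rho$ send~$\alpha_1$ to a homeomorphism~$f$ with $0<h_{\mathrm{top}}(f)<+\infty$, and the other generators to the identity. Let $\G_n$ be obtained by replacing~$\alpha_1$ with $\alpha_1\beta_1^n$ and adding inverses. For this generating set, $\rho(W_R)$ consists of the~$f^k$ with $|k|\leq R/|\alpha_1\beta_1^n|$. Hence
\[h(\rho,\G_n,\omega)=\frac{2h_{\mathrm{top}}(f)}{|\alpha_1\beta_1^n|}\xrightarrow[n\to+\infty]{}0,\]
whereas $h(\fol)-2\geq h(\rho,\G_0,\omega)>0$.
\end{rem}

\end{document}
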